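# Mean estimation in spatial functional data with unknown dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best way to combine spatially indexed curves depends on a covariance structure that is rarely known. We determine the cost of not knowing it. The sites and the numbers of measurements per curve are arbitrary, and the covariances are bounded by an arbitrary unknown nonincreasing function of distance. For Gaussian and related fields we construct one estimator that attains, at every location, the uniform rate available under known dependence up to a factor $\sqrt{\log n/\log\log n}$, where $n$ is the size of the design. This factor cannot be improved. If the smoothness of the mean is unknown as well, the cost becomes a power of $n$. We also characterize, for every design, the attainable width of simultaneous confidence bands for a stationary mean when only an upper bound on the range of dependence is given.

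## 1 Introduction

The error in estimating a functional mean has an observation-level part and a curve-level part, and their balance determines the transition from sparse to dense sampling. For curves recorded on a spatial network, the curve-level part depends on the strength and the range of dependence. On an irregular network these also determine which curves should be used, and a wrong guess can change the polynomial order of the error. This leads to the question studied here: *Can the best rate for a given spatial dependence be attained without knowing that dependence?*

For independent curves, Cai and Yuan (2011) found the minimax transition and Zhang and Wang (2016) developed a general smoothing theory. Later optimality results include Berger, Hermann and Holzmann (2023), Gupta and Sriperumbudur (2026), and Patilea and Saidi (2026).

For completely observed spatial curves, Hörmann and Kokoszka (2013) bound the error of the sample mean when covariances are dominated by a decreasing function of distance. Gromenko et al. (2012) propose weighted means based on estimated covariances, and Alegría et al. (2026) define an effective sample size. The closest work is Dette and Hu (2026), who treat noisy measurements at random times. They prove uniform upper bounds for spline estimators on designs with one site in each cell of a grid, under short-range dependence. Their tuning rules involve an effective sample size determined by the unknown mixing coefficients. They leave open optimality, data-driven smoothing under heterogeneous site density, and simultaneous confidence bands.

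Work on unknown dependence has mainly concerned the calibration of a given estimator; see Ibragimov and Müller (2010), Müller and Watson (2022), and Hounyo (2026). Krivobokova et al. (2018) estimate a mean jointly with a stationary autocovariance. We know of no earlier result that adapts the weights to all decay profiles on all site configurations.

A small example shows the difficulty. Take one loose cluster of $M$ sites and $\sqrt M$ tight clusters of $M$ sites each, with unit variances and independent clusters. Suppose first that observations are perfectly correlated within tight clusters and independent otherwise. Then averaging over the loose cluster gives variance $M^{-1}$, and averaging over the tight clusters gives $M^{-1/2}$. If instead any two observations in the same cluster have correlation $M^{-1/2}$, the two orders are exchanged. Every fixed weighting has variance at least $M^{-1/2}/4$ in one of the two cases. Neither dependence structure dominates the other, so the usual methods for nested models do not apply.

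We observe
$$Y_{ij}=\mu(S_i,T_{ij})+X(S_i,T_{ij})+\sigma(S_i,T_{ij})e_{ij},\qquad 1\le i\le m,\quad 1\le j\le N_i, \tag{1.1}$$
where the sites $S_i\in\mathbb R^d$ are fixed, $X$ is a centered random field, and the $e_{ij}$ are measurement errors.

Our main result is that unknown dependence costs exactly a factor of order $\sqrt{\log n/\log\log n}$ in uniform risk, in the worst case over designs (Theorems 3.3 and 3.5). The upper bound covers stationary and spatially varying means, unbalanced counts, and short- and long-range dependence. The estimator does not estimate a covariance. It compares estimates from separated blocks of sites and, among the systems of blocks that agree, uses the most widely separated one. Theorem 3.8 gives the corresponding result for confidence bands: in estimation the information in independent regions adds up, whereas in inference only its logarithm does.

## 2 Statistical framework and methodology

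A *design* consists of $m\ge2$ distinct sites and counts $N_i\ge1$. Let $\delta$ be the smallest distance between two sites. For an integer $n\ge16$, the design has *size at most $n$* if $\sum_iN_i\le n$ and no distance exceeds $n\delta$. Nothing else is assumed about it. Put
$$\Lambda=\log n,\qquad \pi_n=\sqrt{\Lambda/\log\Lambda}.$$

**Assumption 2.1** (Time design). The $T_{ij}$ are i.i.d. on $[0,1]$ with a density between constants $c_f\in(0,1]$ and $C_f\ge1$. The $e_{ij}$ are i.i.d. with mean zero and variance one, and $|\sigma|\le1$. The times, the errors and the jointly measurable field $X$ are independent.

For $\alpha>0$ and $p=\lceil\alpha\rceil$, let $\|g\|_\alpha$ be the sum of the sup-norms of $g,\dots,g^{(p-1)}$ and the Hölder constant of order $\alpha-p+1$ of $g^{(p-1)}$.

**Assumption 2.2** (Mean smoothness). For all $s,s'\in\mathbb R^d$ and $t\in[0,1]$,
$$\|\mu(s,\cdot)\|_\alpha\le1,\qquad |\mu(s,t)-\mu(s',t)|\le\omega(\|s-s'\|).$$
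Here $\alpha$ and $\omega$ are known, and $\omega$ is nondecreasing and subadditive with $\omega(0)=0$.

A stationary mean corresponds to $\omega\equiv0$, and in that case we omit $s$ from the notation. A locally stationary mean on a domain of side $L$ corresponds to $\omega(x)=C\{(x/L)^\gamma+L^{-1}\}$ for $x>0$, with $0<\gamma\le1$.

An *envelope* is a nonincreasing function $\rho:[0,\infty)\to[0,1]$ with $\rho(0)=1$. Write $\rho_{ii'}=\rho(\|S_i-S_{i'}\|)$. A *weight vector* is a probability vector on the sites. Its energy at accuracy $\varepsilon\in(0,1]$ is
$$\mathcal E_\rho(w,\varepsilon)=\sum_{i,i'}\rho_{ii'}w_iw_{i'}+\sum_i\frac{w_i^2}{N_ih},\qquad h=\varepsilon^{1/\alpha}.$$
The two sums represent curve-level and observation-level variance. For a set $W$ of sites, $\mathcal E_\rho(W,\varepsilon)$ is the minimum over weight vectors supported in $W$, and is infinite if $W$ is empty. Define the *window* $W(s,\varepsilon)=\{i:\omega(\|S_i-s\|)\le\varepsilon\}$ and the *oracle rate*
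$$\varepsilon_\rho(s)=\inf\{\varepsilon\in(0,1]:\Lambda\,\mathcal E_\rho(W(s,\varepsilon),\varepsilon)\le\varepsilon^2\},\qquad\inf\varnothing=1. \tag{2.1}$$
By monotonicity, the inequality in (2.1) holds for all $\varepsilon\in(\varepsilon_\rho(s),1]$. Every energy is at least $1/n$, so $\varepsilon_\rho(s)\ge n^{-1/2}$.

The *$r$-cubes* are the half-open cubes of the grid $(r/\sqrt d)\mathbb Z^d$. Two points of one $r$-cube are less than $r$ apart. Reducing the indices modulo $\lceil\sqrt d\rceil+1$ colors the cubes with $\chi=(\lceil\sqrt d\rceil+1)^d$ colors, and different cubes of one color are at least $r$ apart.

Let $\mathcal T$ be the uniform grid in $[0,1]$ with $\lceil n^{1/(\alpha\wedge1)}\rceil$ intervals. Our procedures are defined on $\mathcal T$ and extended by using the nearest grid point. Moving $t$ to that point changes $\mu(s,t)$ by at most $1/n$. We use the constants
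$$A_0=d+5+1/(\alpha\wedge1),\qquad A=5(A_0+3),\qquad C_p=p(2p)^{p-1}.$$

### 2.1 Local polynomial estimates

Given $\varepsilon$ and $t$, let $I=[(1-h)t,(1-h)t+h]$. Cut $I$ into $2p-1$ closed intervals of equal length, and let $I_1,\dots,I_p$ be the first, the third, and so on. For a weight vector $b$, put $D_q=\sum_{i,j}(b_i/N_i)\mathbf 1\{T_{ij}\in I_q\}$. If all $D_q$ are positive, let $\phi$ be the polynomial of degree less than $p$ that solves
$$\sum_{i,j}\frac{b_i}{N_i}\mathbf 1\{T_{ij}\in I_q\}\{Y_{ij}-\phi(T_{ij})\}=0,\qquad q=1,\dots,p, \tag{2.2}$$
and set $\hat\theta(b,\varepsilon,t)=\phi(t)$. Otherwise the estimate is undefined.

### 2.2 Adaptive estimator

Let $j_0=\lceil\log_2n\rceil$. A *staircase* is an envelope with values in $\{1,2^{-1},\dots,2^{-j_0}\}$ that equals one on $[0,\delta)$ and is constant on each $[2^j\delta,2^{j+1}\delta)$, $0\le j<j_0$, and on $[2^{j_0}\delta,\infty)$. There are $\binom{2j_0+1}{j_0}\le8n^2$ staircases. Set
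$$k=4\lceil A\Lambda/\log\Lambda\rceil,\qquad \eta=16\chi k\varepsilon^2/\Lambda,\qquad \tau=\Lambda^{1/4}\varepsilon.$$
Let $\mathcal D$ be the set of powers of two in $[1/n,(16\chi k)^{-1/2}]$. For $\varepsilon\in\mathcal D$ we have $\eta\le1/\Lambda$.

Consider a staircase $\varrho$, a window $W$ and $\varepsilon\in\mathcal D$. A *block system* for $(\varrho,W,\varepsilon)$ consists of weight vectors $b^1,\dots,b^{2k}$ with disjoint supports $B_1,\dots,B_{2k}\subset W$ such that, with $b=\sum_ab^a$,
$$\varrho_{ii'}\le\eta\quad\text{whenever $i$ and $i'$ lie in different blocks}, \tag{2.3}$$
$$\sum_{i'}\varrho_{ii'}b_{i'}+\frac{b_i}{N_ih}\le\eta\quad\text{for all }i\in B_1\cup\dots\cup B_{2k}. \tag{2.4}$$
Its *gap* is the smallest distance between sites in different blocks. For every triple that admits a block system, fix one before seeing the data.

The estimate $\hat\mu(s,t)$ is computed in three steps, with ties broken by a fixed rule.

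1. For each $\varepsilon\in\mathcal D$, consider the systems for $(\varrho,W(s,\varepsilon),\varepsilon)$ as $\varrho$ ranges over the staircases. Call a system *concordant* if $k$ of its $2k$ estimates $\hat\theta(b^a,\varepsilon,t)$ are defined and differ from one another by at most $\tau$.
2. Choose a concordant system with the largest gap, and let $z$ be one of its $k$ agreeing values. Put $\mathcal J_\varepsilon=[z-C_1\sqrt k\,\varepsilon,\ z+C_1\sqrt k\,\varepsilon]$, with $C_1$ from Lemma S.4. If no system is concordant, put $\mathcal J_\varepsilon=\varnothing$.
3. Starting from $[-1,1]$, intersect the $\mathcal J_\varepsilon$ in decreasing order of $\varepsilon$. Return the midpoint of the last nonempty intersection.

The reason for Step 2 is that envelopes are not totally ordered, but gaps are. The system built for the true envelope is concordant with high probability. The selected system therefore has a gap at least as large, and its blocks have small covariances, even if it was built for a quite different envelope. Such blocks are unlikely to agree on a wrong value, whatever their variances.

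Comparing blocks with unequal unknown variances is the idea of Ibragimov and Müller (2010). Short intervals containing many observations are used for independent heteroscedastic data by Chierichetti et al. (2014) and Devroye et al. (2023). Step 3 is Lepski's (1990) method in the form of Goldenshluger and Nemirovski (1997).

### 2.3 Confidence band

Suppose that the mean is stationary and that curves at distance at least $r_0$ are known to be uncorrelated. For a staircase $\varrho$ write $\varrho^\circ=\varrho\,\mathbf 1_{[0,r_0)}$. Let $\ell_0\ge3$ be a sufficiently large constant and $C_3=2C_p+2$.

Let $\varepsilon\in[1/n,1]$ be a power of two. A *scored system* for $(\varrho,\varepsilon)$ is a finite family of weight vectors $b^a$, with supports at mutual distance at least $r_0$, and scores $\ell_a\ge\ell_0$. With $\tau_a=\varepsilon e^{-\ell_a}$, we require
$$\mathcal E_{\varrho^\circ}(b^a,\tau_a)\le\tau_a^2e^{-2\ell_a},\qquad \ell:=\sum_a\ell_a\ge A\Lambda. \tag{2.5}$$
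Fix one such system whenever it exists. It *accepts* $z\in n^{-1}\mathbb Z\cap[-1,1]$ at $t$ if
$$\sum_a\ell_a\mathbf 1\{\hat\theta(b^a,\tau_a,t)\text{ is defined and within }C_3\tau_a\text{ of }z\}\ge\ell/2.$$
The band $\hat{\mathcal C}(t)$ is the intersection of $[-1,1]$ with the intervals $[z-4C_3\varepsilon,z+4C_3\varepsilon]$, over all systems and all points they accept at $t$.

## 3 Theoretical guarantees

Let $Z$ be the vector with entries $Z_{ij}=Y_{ij}-\mu(S_i,T_{ij})$, and let $T$ denote the collection of times.

**Assumption 3.1** (Covariance envelope). For all $i,i',t,t'$, we have $|\operatorname{Cov}\{X(S_i,t),X(S_{i'},t')\}|\le\rho_{ii'}$.

**Assumption 3.2** (Tails and densities). For a constant $K_0\ge2$, the following hold conditionally on $T$.

(i) Every linear form $G$ in $Z$ satisfies $\mathbb P\{|G|>K_0(x\operatorname{Var}G)^{1/2}\}\le2e^{-x}$ for $x>0$.

(ii) For every $q\ge1$, every $\mathbb R^q$-valued linear image of $Z$ with identity covariance has a density bounded by $K_0^q$.

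Assumption 3.2 holds in every *Gaussian model*, meaning that $X$ and the errors are Gaussian. It also holds if, given $T$, the vector $Z$ is a linear function of finitely many independent, standardized, uniformly sub-Gaussian variables with uniformly bounded densities (Rudelson and Vershynin, 2015, Theorem 1.1). After rescaling, the mixing and tail conditions of Dette and Hu (2026) give Assumption 3.1 with $\rho(x)=(1+x)^{-\nu}$, $\nu>d$, and also part (i). Part (ii) is additional. We do not assume that $X$ is stationary or has regular paths.

Let $\mathcal P(\rho)$ be the class of models satisfying Assumptions 2.1, 2.2, 3.1 and 3.2. Define
$$\mathcal R_s(\tilde\mu,\rho)=\sup_{\mathcal P(\rho)}\mathbb E\sup_t|\tilde\mu(s,t)-\mu(s,t)|,\qquad \mathcal R_s^*(\rho)=\inf_{\tilde\mu}\mathcal R_s(\tilde\mu,\rho).$$
Thus $\mathcal R_s^*(\rho)$ is the minimax risk when $\rho$ is known. Positive constants $c,C$, and the meaning of "large $n$", depend only on $d,\alpha,c_f,C_f,K_0$ and on fixed exponents in the statement concerned. They never depend on the design, on $\rho$ or on $\omega$.

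### 3.1 Adaptation to every envelope

**Theorem 3.3.** *For every design of size at most $n$, every envelope $\rho$ and every model in $\mathcal P(\rho)$, the estimator of Section 2.2 satisfies, with probability at least $1-1/n$,*
$$\sup_{t\in[0,1]}|\hat\mu(s,t)-\mu(s,t)|\le C\pi_n\,\varepsilon_\rho(s)\qquad\text{for all }s\in\mathbb R^d.$$
*Moreover, $\mathcal R_s(\hat\mu,\rho)\le C\pi_n\varepsilon_\rho(s)$ for all $s$ and $\rho$.*

The weights, the spatial window and the time bandwidth are all selected from the data, separately at each location. To compare the bound with the minimax risk we need the following auxiliary result. Its proof combines Fano's method with the duality between optimal weights and hardest subproblems (cf. Donoho, 1994).

**Proposition 3.4.** *Fix $\kappa>0$. If $n$ is large and $\varepsilon_\rho(s)\le n^{-\kappa}$, then $\mathcal R_s^*(\rho)\ge c\,\varepsilon_\rho(s)$.*

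As an illustration, take a stationary mean, the sites $\delta\mathbb Z^d\cap[0,L]^d$ with $\delta\le1\le L$, counts $N_i=N$, and $\rho(x)=(1+x)^{-\nu}$ with $0<\nu\ne d$. The minimal energy has order $L^{-(\nu\wedge d)}+1/(mNh)$. Equal weights give the upper bound. The lower bound follows from $\rho_{ii'}\ge cL^{-\nu}$ and from the Cauchy–Schwarz inequality over unit cubes and over sites. Hence
$$\varepsilon_\rho\asymp1\wedge\Big\{\Big(\frac{\Lambda}{mN}\Big)^{\alpha/(2\alpha+1)}+\Big(\frac{\Lambda}{L^{\nu\wedge d}}\Big)^{1/2}\Big\}.$$
For $\nu>d$ this is the transition found by Dette and Hu (2026). Equal weights suit every $\nu$ on this design, and their pooled estimator does not incur the factor $\pi_n$. On irregular designs the factor is unavoidable, as we show next.

### 3.2 The price of unknown dependence

Let $\kappa_0=(\alpha\wedge1)/20$.

**Theorem 3.5.** *Let $\omega\equiv0$ and $0<\kappa<\kappa_0$. For large $n$ there are a design of size at most $n$ and envelopes $\rho_1,\rho_2$, with $\varepsilon_{\rho_1},\varepsilon_{\rho_2}\le n^{-\kappa}$, such that every estimator $\tilde\mu$ satisfies*
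$$\mathcal R(\tilde\mu,\rho_1)\ge c\,n^{\kappa_0/2}\,\mathcal R^*(\rho_1)\qquad\text{or}\qquad\mathcal R(\tilde\mu,\rho_2)\ge c\,\pi_n\,\mathcal R^*(\rho_2).$$

All lower bounds in this paper use only Gaussian models. Combining the last three results gives the exact price.

**Corollary 3.6.** *Let $\omega\equiv0$ and $0<\kappa<\kappa_0$. As $n\to\infty$,*
$$\sup_{\text{designs of size}\le n}\ \inf_{\tilde\mu}\ \sup_{\rho:\ \varepsilon_\rho\le n^{-\kappa}}\ \frac{\mathcal R(\tilde\mu,\rho)}{\mathcal R^*(\rho)}\ \asymp\ \sqrt{\frac{\log n}{\log\log n}}.$$

The assumption of known smoothness cannot be removed. In the next statement the smoothness index is shown in the notation.

**Proposition 3.7.** *Let $\omega\equiv0$ and $\alpha<\alpha'$. For large $n$ there are a design of size at most $n$ and envelopes $\rho_1,\rho_2$ such that every estimator satisfies*
$$\max\Big\{\frac{\mathcal R(\tilde\mu,\rho_1;\alpha)}{\mathcal R^*(\rho_1;\alpha)},\ \frac{\mathcal R(\tilde\mu,\rho_2;\alpha')}{\mathcal R^*(\rho_2;\alpha')}\Big\}\ge n^c.$$

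### 3.3 Simultaneous confidence bands

A random component shared by all sites cannot be distinguished from the mean, so inference needs some prior restriction on the dependence. We use the range bound $r_0$ of Section 2.3, which may be very conservative.

Let $\omega\equiv0$, and let $\mathcal G(\rho)$ be the set of Gaussian models in $\mathcal P(\rho)$. A family of random intervals $\mathcal C(t)$ is *honest* if it covers $\mu(t)$ for all $t$ with probability at least $1-1/n$ under every model in $\mathcal G(\mathbf 1_{[0,r_0)})$. Its *width* is the supremum of the interval lengths. With $Q$ ranging over the sets of sites in the $r_0$-cubes, define
$$x_Q(\varepsilon)=\frac{\varepsilon^2}{\mathcal E_\rho(Q,\varepsilon)},\qquad\mathcal I_\rho(\varepsilon)=\sum_Q\log\{1+x_Q(\varepsilon)\}.$$

**Theorem 3.8.** *For large $n$, every design of size at most $n$ and every $r_0>0$, the band $\hat{\mathcal C}$ is honest. The following hold for every envelope $\rho$ that vanishes on $[r_0,\infty)$ and every $\varepsilon\in(0,1]$.*

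*(i) If $\mathcal I_\rho(\varepsilon)\ge C\Lambda$, then under every model in $\mathcal G(\rho)$ the width of $\hat{\mathcal C}$ is at most $C\varepsilon$ with probability at least $1-1/n$.*

*(ii) If $\mathcal I_\rho(\varepsilon)\le c\Lambda$, then under some model in $\mathcal G(\rho)$ every honest band has width at least $c\varepsilon$ with probability at least $1/2$.*

To compare this with estimation, let $W$ be the set of all sites. Then
$$\chi^{-1}\sum_Qx_Q(\varepsilon)\le\frac{\varepsilon^2}{\mathcal E_\rho(W,\varepsilon)}\le\sum_Qx_Q(\varepsilon).$$
The first inequality follows by mixing the optimal weights of the cubes of one color in proportion to $x_Q$. The second follows by dropping the terms between cubes and using Cauchy–Schwarz. So accuracy $\varepsilon$ in (2.1) requires $\sum_Qx_Q\gtrsim\Lambda$, whereas width $\varepsilon$ requires $\sum_Q\log(1+x_Q)\gtrsim\Lambda$.

Suppose that at $\varepsilon=2\varepsilon_\rho\le1$ no cube contributes more than a fraction $1/\Lambda$ of $\sum_Qx_Q$. Concavity then gives $\mathcal I_\rho(u\varepsilon)\ge\Lambda\log(1+u^2)$ for $1\le u\le1/\varepsilon$. In this case $\hat{\mathcal C}$ has width $O(\varepsilon_\rho)$ with no additional logarithmic factor, under sparse and dense time sampling alike.

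## 4 Concluding remarks

Monotone decay of the covariance bound is enough to recover the benefit of optimal spatial weighting, up to the sharp factor $\sqrt{\log n/\log\log n}$. The results concern rates. The constants are conservative, and we have not studied numerical performance.

The factor in Corollary 3.6 is a worst case over designs, and the exact price for an individual design remains open. Our lower bounds use nonstationary fields, so stationarity of $X$ may reduce it. Spatial smoothness of order greater than one calls for signed weights and is not covered here.

# Supplementary materials

## S.1 Technical lemmas

The first lemma is a version of the comparison between Euclidean energies and sums over cubes in Pemantle and Peres (1995).

**Lemma S.1.** *There is $C_2=C_2(d)\ge1$ with the following property. For every envelope $\rho$ there are a staircase $\varrho\ge\rho$ and a positive semidefinite matrix $H$ with $0\le H_{ii'}\le\rho_{ii'}$ such that*
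$$\sum_{i,i'}\varrho_{ii'}w_iw_{i'}\le C_2\,w^\top Hw$$
*for all weight vectors $w$. In particular, $\mathcal E_\varrho\le C_2\mathcal E_\rho$.*

*Proof.* For $0<y<1$ let $r_y=\sup\{x:\rho(x)>y\}$. Partition the sites into singletons if $r_y=0$, into one class if $r_y=\infty$, and by the $r_y$-cubes otherwise. Let $H^y_{ii'}$ indicate that $i$ and $i'$ are in the same class, and put $H=\int_0^1H^y\,dy$. This matrix is positive semidefinite with unit diagonal. Since $H^y_{ii'}=1$ implies $\rho_{ii'}>y$, we have $H_{ii'}\le\rho_{ii'}$.

Each $r$-cube is within distance $2r$ of at most $C(d)$ such cubes. The inequality $2w(Q)w(Q')\le w(Q)^2+w(Q')^2$ therefore gives
$$\sum_{i,i'}w_iw_{i'}\mathbf 1\{\|S_i-S_{i'}\|\le2r_y\}\le Cw^\top H^yw.$$
This also holds when $r_y$ is zero or infinite. Integrating over $y$ yields $\sum w_iw_{i'}\rho(\|S_i-S_{i'}\|/2)\le Cw^\top Hw$.

On the piece starting at $2^j\delta$, let $\varrho$ be the smallest permitted value that is at least $\rho(2^j\delta)$. Then $\varrho\ge\rho$, and $\varrho(x)\le2\rho(x/2)+1/n$ for $x\in\{0\}\cup[\delta,n\delta]$. Finally, $1/n\le\sum w_i^2\le w^\top Hw$. ∎

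**Lemma S.2.** *Fix a weight vector $b$, $\varepsilon\in(0,1]$, $t\in[0,1]$ and a model in $\mathcal P(\rho)$.*

*(i) If all $D_q>0$, then (2.2) has a unique solution and $\hat\theta(b,\varepsilon,t)=\sum\lambda_{ij}Y_{ij}$, where the $\lambda_{ij}$ are functions of $T$ with $\sum|\lambda_{ij}|\le C_p$. If $b$ is supported in $W(s,\varepsilon)$, then $G=\sum\lambda_{ij}Z_{ij}$ satisfies*
$$|\hat\theta(b,\varepsilon,t)-\mu(s,t)-G|\le2C_p\varepsilon.$$

*(ii) Let $\Omega(b)=\{\min_qD_q\ge c_fh/(4p)\}$ and*
$$\beta_i=\frac{b_i}{N_ih}\#\{j:T_{ij}\in I\},\qquad V(b)=\sum_{i,i'}\rho_{ii'}\beta_i\beta_{i'}+\sum_i\frac{\beta_ib_i}{N_ih}.$$
*Then $\mathbb P\{\Omega(b)^c\}+\mathbb EV(b)\le C\mathcal E_\rho(b,\varepsilon)$. On $\Omega(b)$ we have $\sum_j|\lambda_{ij}|\le C\beta_i$ and $\operatorname{Var}(G\mid T)\le CV(b)$.*

*Proof.* (i) By the intermediate value theorem, the weighted average of a polynomial $\phi$ over the times in $I_q$ equals $\phi(t_q)$ for some $t_q\in I_q$. These points are at least $h/(2p-1)$ apart. For degree less than $p$, Lagrange's formula bounds $\sup_I|\phi|$ by $C_p$ times the largest absolute average. The linear map from $\phi$ to its $p$ averages is thus injective, hence bijective. It follows that $\hat\theta$ is a combination of the $p$ weighted averages of the responses, with coefficients $\gamma_q$ satisfying $\sum|\gamma_q|\le C_p$. So $\lambda_{ij}=\gamma_qb_i/(N_iD_q)$ for $T_{ij}\in I_q$, and $\lambda_{ij}=0$ otherwise.

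The estimate reproduces polynomials of degree less than $p$. When $\lambda_{ij}\ne0$, the value $\mu(S_i,T_{ij})$ differs from the Taylor polynomial of $\mu(s,\cdot)$ about $t$ by at most $\varepsilon+h^\alpha=2\varepsilon$. This gives the bias bound.

(ii) We have $\mathbb ED_q\ge c_fh/(2p)$ and $\operatorname{Var}D_q\le C_fh^2\sum b_i^2/(N_ih)$, so Chebyshev's inequality bounds $\mathbb P\{\Omega(b)^c\}$. The $\beta_i$ are independent, with $\mathbb E\beta_i\le C_fb_i$ and $\operatorname{Var}\beta_i\le C_fb_i^2/(N_ih)$. This bounds $\mathbb EV(b)$. On $\Omega(b)$ we have $|\lambda_{ij}|\le Cb_i\mathbf 1\{T_{ij}\in I\}/(N_ih)$, which gives the last two claims. ∎

**Lemma S.3.** *If $\varrho$ is a staircase, $\varepsilon\in\mathcal D$ and $\Lambda\mathcal E_\varrho(W,\varepsilon)\le\varepsilon^2$, then a block system for $(\varrho,W,\varepsilon)$ exists.*

*Proof.* Put $v=\varepsilon^2/\Lambda$, so that $\eta=16\chi kv<1$. Take $w$ supported in $W$ with energy at most $v$, and let
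$$u_i=\sum_{i'}\varrho_{ii'}w_{i'}+\frac{w_i}{N_ih}.$$
Retain the sites with $w_i>0$ and $u_i\le2v$. Since $\sum w_iu_i\le v$, they have $w$-mass at least $1/2$.

Let $r=\min\{x:\varrho(x)\le\eta\}$. The minimum exists because $\varrho$ is right-continuous and $\min_{i,i'}\varrho_{ii'}\le v$, and it is at least $\delta$. If an $r$-cube $Q$ contains a retained site $i$, then $\eta w(Q)\le u_i\le2v$. Hence $w(Q)\le1/(8\chi k)$.

The retained sites in the cubes of some color have mass at least $1/(2\chi)$. Collect these cubes one at a time, closing a group as soon as its retained mass reaches $1/(8\chi k)$. Each group has retained mass less than $1/(4\chi k)$, so $2k$ groups can be formed. Let $b^a$ be $w$ restricted to the retained sites of group $a$ and normalized. Different groups are at least $r$ apart, which gives (2.3). Also $b\le8\chi kw$ entrywise, so the left side of (2.4) is at most $8\chi ku_i\le\eta$. ∎

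In the next two lemmas, fix a model in $\mathcal P(\rho)$, a point $t$, and a block system for $(\varrho,W,\varepsilon)$. Write $\hat\theta_a$ and $G_a$ for the quantities of Lemma S.2 belonging to $b^a$. Both lemmas are stated for large $n$, and we use that $25^k=n^{o(1)}$. The first assumes no relation between $\varrho$ and $\rho$.

**Lemma S.4.** *Suppose that the gap $g$ satisfies $\rho(g)\le\eta$, and let $C_1=1+2C_p+4K_0C_p\sqrt{A\chi}$. With probability at least $1-n^{-A_0-2}$ the following holds. Whenever $k$ of the $\hat\theta_a$ are defined and differ by at most $\tau$, each of them is within $C_1\sqrt k\,\varepsilon$ of $\mu(s,t)$, for every $s$ with $W(s,\varepsilon)=W$.*

*Proof.* Condition on $T$ and fix $k$ blocks with defined estimates. For $a\ne a'$,
$$|\operatorname{Cov}(G_a,G_{a'})|\le\eta':=C_p^2\eta.$$

*Case 1: at least $k/2$ of the blocks have $\operatorname{Var}G_a\le2k\eta'$.* The average $\bar G$ over $k/2$ of them has variance at most $5\eta'$. By Assumption 3.2(i), with probability at least $1-2n^{-A/5}$,
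$$|\bar G|\le K_0\sqrt{A\Lambda\eta'}=4K_0C_p\sqrt{A\chi k}\,\varepsilon.$$
If the $k$ estimates differ by at most $\tau$, each is within $\tau+2C_p\varepsilon+|\bar G|$ of $\mu(s,t)$. Since $\tau\le\sqrt k\,\varepsilon$, this is at most $C_1\sqrt k\,\varepsilon$.

*Case 2: at least $k/2$ of the blocks have $\operatorname{Var}G_a>2k\eta'$.* By Gershgorin's theorem, the covariance matrix of $k/2$ of these $G_a$ has smallest eigenvalue at least $k\eta'$. Split them into $k/4$ pairs. The vector of differences within pairs has a covariance matrix with smallest eigenvalue at least $2k\eta'$. By Assumption 3.2(ii), its density is at most $(K_0/\sqrt{2k\eta'})^{k/4}$. Agreement of the estimates forces this vector into a fixed cube of side $2\tau$. Since
$$\tau/\sqrt{k\eta'}\le\Lambda^{3/4}/k\le\Lambda^{-1/4}\log\Lambda,$$
the probability of agreement is, for large $n$, at most
$$\big(2K_0\tau/\sqrt{2k\eta'}\big)^{k/4}\le\Lambda^{-k/20}\le n^{-A/5}.$$

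The exceptional events do not depend on $s$. There are at most $4^k$ choices of the blocks, and $2\cdot4^kn^{-A/5}\le n^{-A_0-2}$. ∎

**Lemma S.5.** *If $\varrho\ge\rho$ and $W=W(s,\varepsilon)$ for some $s$, the system is concordant with probability at least $1-n^{-A_0-2}$.*

*Proof.* We apply Lemma S.2 with the envelope $\varrho$. By (2.4), $\mathcal E_\varrho(b^a,\varepsilon)\le\eta\le1/\Lambda$. Call block $a$ *regular* if $\Omega(b^a)$ holds and $V(b^a)\le\Lambda^{1/4}\eta$. By Markov's inequality, a block is irregular with probability at most $C\Lambda^{-1/4}\le\Lambda^{-1/5}$. These events depend on disjoint sets of times and are independent. Hence at least $3k/2$ blocks are regular, except with probability $4^k\Lambda^{-k/10}\le4^kn^{-2A/5}$.

For a site $i'$ in a block, let $\beta_{i'}$ be as in Lemma S.2 for that block, and put $\beta_{i'}=0$ for other sites. For $i\in B_a$ let
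$$U_i=\sum_{i'\notin B_a}\varrho_{ii'}\beta_{i'}.$$
This is a sum of independent nonnegative terms, one for each measurement. By (2.3) and (2.4), each term is at most $\eta^2\le\eta/\Lambda$, and $\mathbb EU_i\le C_f\eta$. Using $e^x\le1+2x$ on $[0,1]$ gives $\mathbb E\exp(\Lambda U_i/\eta)\le\exp(2C_f\Lambda)$. Thus $\max_iU_i\le(2C_f+A)\eta$, except with probability $n^{1-A}$.

Condition on times for which both conclusions hold. Let $\Gamma$ be the covariance matrix of the $G_a$ over the regular blocks. By Lemma S.2,
$$\Gamma_{aa}\le C\Lambda^{1/4}\eta,\qquad\sum_{a'\ne a}|\Gamma_{aa'}|\le C\sum_{i\in B_a}\sum_j|\lambda_{ij}|U_i\le C\eta.$$
Hence $\|\Gamma\|_{\mathrm{op}}\le C\Lambda^{1/4}\eta$. Apply Assumption 3.2(i) to the points of a $1/2$-net of the unit sphere with at most $5^{2k}$ elements. Except with probability $2\cdot25^kn^{-A}$,
$$\sum_{a\text{ regular}}G_a^2\le4K_0^2A\Lambda\|\Gamma\|_{\mathrm{op}}\le C\Lambda^{1/4}k\varepsilon^2.$$
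The number of regular blocks with $|G_a|>\tau/4$ is then at most $C\Lambda^{-1/4}k\le k/2$. So at least $k$ estimates are within $\tau/4+2C_p\varepsilon\le\tau/2$ of $\mu(s,t)$. The three exceptional probabilities sum to at most $n^{-A_0-2}$. ∎

In all lower bounds the times are uniform, $\sigma\equiv1$, and the errors are standard normal. We fix a smooth function $\psi:\mathbb R\to[0,1]$ with maximum one and support in $(0,1)$. KL denotes the Kullback–Leibler divergence.

**Lemma S.6.** *Let $W$ be a nonempty set of sites, and let $g_i\in[0,1]$ vanish outside $W$. For $\varepsilon\in(0,1]$ put $\psi_j(t)=\psi(t/h-j+1)$, $1\le j\le\lfloor1/h\rfloor$. There is a centered Gaussian field, vanishing outside $W$ and with covariances bounded in absolute value by $\rho_{ii'}/2$, with the following property. If $P_{u,j}$ is the law of the data with means $ug_i\psi_j(t)$, and $P_0$ is the law with mean zero, then for all real $u$,*
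$$\mathrm{KL}(P_{u,j},P_0)=\mathrm{KL}(P_0,P_{u,j})\le C_2u^2/\mathcal E_\rho(W,\varepsilon).$$

*Proof.* Take $H$ from Lemma S.1. Let $w$ minimize $w^\top Hw+\sum w_i^2/(N_ih)$ over weight vectors supported in $W$, with value $v\ge\mathcal E_\rho(W,\varepsilon)/C_2$. The first-order conditions give $(Hw)_i+w_i/(N_ih)\ge v$ for $i\in W$. For these sites define
$$d_i=\frac v{\max\{v,(Hw)_i\}},\qquad r_i=1-\frac{d_i(Hw)_i}v.$$
Then $0<d_i\le1$ and $0\le r_i\le w_i/(N_ihv)$. Let $\xi_1,\xi_2,\dots$ be independent $N(0,H/2)$ vectors, and set $X(S_i,t)=g_id_i\sum_j(\xi_j)_i\psi_j(t)$ on $W$. The $\psi_j$ have disjoint supports, so the covariance bound holds.

Adding the mean $ug_i\psi_j$ has the same effect on the data as shifting $\xi_j$ by $uHw/v$ and adding the mean $ug_ir_i\psi_j$. The chain rule and the data processing inequality give
$$\mathrm{KL}(P_{u,j},P_0)\le\frac{u^2w^\top Hw}{v^2}+\frac{u^2}2\sum_{i\in W}N_ihr_i^2\le\frac{u^2}v.$$
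Given $T$, the two laws are Gaussian with the same covariance, so the divergence is symmetric. ∎

## S.2 Proofs of main theorems

**Proof of Theorem 3.3.** The error is at most $2$ and $\varepsilon_\rho(s)\ge n^{-1/2}$, so we may assume that $n$ is large. Every nonempty window is the intersection of the set of sites with a ball. Balls have Vapnik–Chervonenkis dimension $d+1$, so there are at most $(n+1)^{d+1}$ windows. Hence there are at most $n^{A_0}$ quadruples $(\varrho,W,\varepsilon,t)$ with $\varepsilon\in\mathcal D$ and $t\in\mathcal T$. With probability at least $1-1/n$, the conclusions of Lemmas S.4 and S.5 hold for all quadruples to which they apply. We work on this event.

Fix $s$ and $t\in\mathcal T$, and let $\varrho$ be the staircase of Lemma S.1. Let $\varepsilon\in\mathcal D$ be such that $\varepsilon'=\varepsilon/\sqrt{C_2}$ exceeds $\varepsilon_\rho(s)$. Then
$$\Lambda\mathcal E_\varrho(W(s,\varepsilon),\varepsilon)\le C_2\Lambda\mathcal E_\rho(W(s,\varepsilon'),\varepsilon')\le\varepsilon^2.$$
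The system for $\varrho$ exists by Lemma S.3 and is concordant by Lemma S.5. By (2.3), its gap $g_0$ satisfies $\rho(g_0)\le\varrho(g_0)\le\eta$. The system chosen in Step 2 has a gap $g\ge g_0$, so $\rho(g)\le\eta$. Lemma S.4 now gives $\mu(s,t)\in\mathcal J_\varepsilon$.

Let $\varepsilon_1$ be the smallest power of two exceeding $\sqrt{C_2}\,\varepsilon_\rho(s)$. If $\varepsilon_1\in\mathcal D$, the intersection in Step 3 contains $\mu(s,t)$ up to and including level $\varepsilon_1$. Hence $\hat\mu(s,t)\in\mathcal J_{\varepsilon_1}$, and
$$|\hat\mu(s,t)-\mu(s,t)|\le2C_1\sqrt k\,\varepsilon_1\le C\pi_n\varepsilon_\rho(s).$$
If $\varepsilon_1\notin\mathcal D$, then $\varepsilon_1>(16\chi k)^{-1/2}$. In that case $\pi_n\varepsilon_\rho(s)\ge c$ and the bound is trivial. Passing from $\mathcal T$ to $[0,1]$ adds at most $1/n\le\varepsilon_\rho(s)$. The exceptional event adds at most $2/n$ to the risk. ∎

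**Proof of Proposition 3.4.** Let $\varepsilon=\varepsilon_\rho(s)/2$ and $W=W(s,\varepsilon)$, so that $\mathcal E_\rho(W,\varepsilon)>\varepsilon^2/\Lambda$. For large $n$, the number $J=\lfloor1/h\rfloor$ satisfies $\log J\ge\kappa\Lambda/(2\alpha)$. Put
$$g(x)=\{1-\omega(\|x-s\|)/\varepsilon\}_+,\qquad\mu_0=0,\qquad\mu_j(x,t)=c_0\varepsilon g(x)\psi_j(t),\quad1\le j\le J.$$
Since $\|\psi_j\|_\alpha\le C/\varepsilon$ and $\omega$ is subadditive, these means satisfy Assumption 2.2 for small $c_0$. At $x=s$ they are $c_0\varepsilon$ apart in sup-norm.

Use the field of Lemma S.6 with $g_i=g(S_i)$, or $X=0$ if $W$ is empty. The corresponding laws satisfy $\mathrm{KL}(P_j,P_0)\le C_2c_0^2\Lambda\le(\log J)/10$ for small $c_0$. Under this condition, every estimator has error at least half the separation with probability at least $c$ under one of the $P_j$ (Tsybakov, 2009, Theorem 2.5). ∎

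**Proof of Theorem 3.5.** Put $M=\lceil n^{2\kappa_0}\rceil$ and $q=\lfloor\kappa_0\Lambda/(2\log\Lambda)\rfloor$. On the first coordinate axis place the clusters
$$B_0=\{jM:0\le j<M^2\},\qquad B_a=\{2aM^3+j:0\le j<M\},\quad1\le a\le q,$$
where $j$ is an integer, and let $N_i=\lfloor\sqrt n\rfloor$. For large $n$ this design has size at most $n$. Define $\rho_1=\mathbf 1_{[0,M)}$ and
$$\rho_2(0)=1,\qquad\rho_2=q/M\ \text{ on }(0,M^3),\qquad\rho_2=1/M\ \text{ on }[M^3,\infty).$$

*Risks under known dependence.* For $\rho_1$, equal weights $w$ on $B_0$ have curve-level energy $v_1=M^{-2}$. For $\rho_2$, equal weights $w$ on $B_1\cup\dots\cup B_q$ have curve-level energy at most $v_2=3/M$. For $\varepsilon\ge1/M$ we have $N_ih\ge cn^{2/5}$. Hence $\varepsilon_{\rho_l}\le\sqrt{2\Lambda v_l}\le n^{-\kappa}$ for $l=1,2$.

Consider the estimator $\hat\theta(w,1/M,t)$, $t\in\mathcal T$, truncated to $[-1,1]$ and set to zero where undefined. By the binomial Chernoff bound, with probability at least $1-1/n$ the event $\Omega(w)$ and the bounds $\beta_i\le2C_fw_i$ hold for all $t\in\mathcal T$. Then $V(w)\le Cv_l$. Lemma S.2, Assumption 3.2(i) and a union bound over $\mathcal T$ give
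$$\mathcal R^*(\rho_1)\le C\sqrt\Lambda/M,\qquad\mathcal R^*(\rho_2)\le C\sqrt{\Lambda/M}. \tag{S.1}$$

*Two mixtures.* Let $J=\lfloor M^{1/(4\alpha)}\rfloor$, let $\zeta_1,\dots,\zeta_J$ be independent standard normal variables, and put
$$g(t)=\sqrt{q/M}\sum_{j=1}^J\zeta_j\psi(Jt-j+1),\qquad\Delta=\sqrt{q\log J/M}\asymp\sqrt{q\Lambda/M}.$$
The event $\Omega_0=\{\sqrt{\log J}\le\max_j|\zeta_j|\le\Lambda\}$ has probability tending to one. On this event $\|g\|_\infty\ge\Delta$ and $\|g\|_\alpha\le C\sqrt q\,\Lambda M^{-1/4}\le1$.

In mixture I, the function $g$ is a parameter. Put $\mu=g\mathbf 1_{\Omega_0}$. Let $X=0$ on $B_0$ and $X=\xi_a\mu$ on $B_a$, with independent standard normal $\xi_a$. For each $g$ this is a Gaussian model in $\mathcal P(\rho_1)$.

In mixture II, the function $g$ is noise. Draw parameters $u_1,\dots,u_q$ independently and uniformly from $[-1/q,1/q]$. Put $\mu=0$, $X=g$ on $B_0$, and $X=u_ag$ on $B_a$. Given the $u_a$, the absolute covariances are at most $q/M$ within clusters and at most $1/M$ between clusters. So this is a Gaussian model in $\mathcal P(\rho_2)$.

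On $\Omega_0$, both mixtures produce the curves $\mu+X=g$ on $B_0$ and $\mu+X=u_ag$ on $B_a$, where $u_a=1+\xi_a$ in mixture I. On $[-1/q,1/q]$ the density of $1+\xi_a$ is at least $1/20$, and the uniform density is $q/2$. Since $10q\le\Lambda$, every event $F$ determined by the data satisfies
$$P_{\rm I}(F\cap\Omega_0)\ge(10q)^{-q}P_{\rm II}(F\cap\Omega_0)\ge M^{-1/4}P_{\rm II}(F\cap\Omega_0). \tag{S.2}$$

*Conclusion.* We finish with a constrained risk argument in the manner of Lepski (1990) and Brown and Low (1996). If $\mathcal R(\tilde\mu,\rho_2)>\Delta/8$, then (S.1) gives the second alternative, because $\sqrt q\asymp\pi_n$. Otherwise let $F=\{\|\tilde\mu\|_\infty\le\Delta/2\}$. Markov's inequality gives $P_{\rm II}(F)\ge3/4$, so $P_{\rm II}(F\cap\Omega_0)\ge1/2$ for large $n$. In mixture I the loss on $F\cap\Omega_0$ is at least $\Delta/2$. By (S.2) and (S.1),
$$\mathcal R(\tilde\mu,\rho_1)\ge\Delta M^{-1/4}/4\ge cM^{1/4}\mathcal R^*(\rho_1).$$
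This is the first alternative. ∎

**Proof of Proposition 3.7.** Let $M=\lceil n^{2\kappa_0}\rceil$. Take a cluster of sites $0,1,\dots,M^2-1$ with $\lfloor\sqrt n\rfloor$ measurements each, and isolated sites $2aM^2$, $1\le a\le M$, with one measurement each. Let $\rho_1=\mathbf 1_{\{0\}}$ and $\rho_2=\mathbf 1_{[0,M^2)}$. In (2.1), use equal weights on the cluster for $(\rho_1,\alpha)$ and on the isolated sites for $(\rho_2,\alpha')$. Theorem 3.3 then bounds both minimax risks by $C\Lambda M^{-\alpha'/(2\alpha'+1)}$.

Put $\Delta=M^{-\alpha/(2\alpha+1)}$ and $g(t)=c_0\Delta\psi(t/\Delta^{1/\alpha})$, with $c_0\le1/2$ so small that $\|2g\|_\alpha\le1$. For $x\in[1,2]$, let $P_x$ be the model with $\mu=xg$ and $X=0$. It belongs to the first class. Let $P'$ be the model with $\mu=0$, $X=\xi g$ on the cluster and $X=0$ elsewhere, where $\xi$ is standard normal. It belongs to the second class.

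The laws $P_x$ and $P'(\cdot\mid\xi=x)$ differ only at the isolated sites, and their divergence is at most $2c_0^2M\Delta^{2+1/\alpha}\le1/2$. For $F=\{\|\tilde\mu\|_\infty\le c_0\Delta/2\}$, Pinsker's inequality gives
$$P_x(F)+P'(F^c\mid\xi=x)\ge1/2.$$
Integrating over $x\in[1,2]$ against the normal density shows that one of the two risks is at least $c\Delta$. The claim follows because $\alpha/(2\alpha+1)<\alpha'/(2\alpha'+1)$. ∎

**Proof of Theorem 3.8.** In a Gaussian model with range at most $r_0$, the estimates $\hat\theta_a=\hat\theta(b^a,\tau_a,t)$ of a scored system are independent. If $F_a$ are independent events with $\mathbb P(F_a)\le e^{-\ell_a}$, then $\mathbb E\exp(\ell_a\mathbf 1_{F_a})\le2\le e^{\ell_a/4}$. Hence
$$\mathbb P\Big(\sum_a\ell_a\mathbf 1_{F_a}\ge\ell/2\Big)\le e^{-\ell/4}\le n^{-A_0-3}. \tag{S.3}$$

*Honesty.* Suppose that $|z-\mu(t)|>3C_3\varepsilon$. Given $T$, a defined $\hat\theta_a$ is normal, possibly degenerate, with mean within $2C_p\tau_a$ of $\mu(t)$. The interval $[z-C_3\tau_a,z+C_3\tau_a]$ is at distance at least $C_3\varepsilon$ from that mean. A normal density at distance $y$ from its mean is at most $1/(2y)$, whatever the variance. The interval therefore has probability at most $\tau_a/\varepsilon=e^{-\ell_a}$.

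By (S.3), the point $z$ is accepted with probability at most $n^{-A_0-3}$. There are at most $n^{A_0}$ quadruples $(\varrho,\varepsilon,t,z)$. So with probability at least $1-1/n$, every accepted point is within $3C_3\varepsilon$ of $\mu(t)$ for $t\in\mathcal T$. Since $\varepsilon\ge1/n$, the band then covers $\mu$ on all of $[0,1]$.

*Part (i).* We have $\mathcal I_\rho(\varepsilon)\le n\varepsilon^2$, so the hypothesis implies $\varepsilon\ge1/n$. As $\mathcal I_\rho$ is increasing, we may round $\varepsilon$ up to a power of two. Take $\varrho$ from Lemma S.1, so that $\rho\le\varrho^\circ$, and let
$$y_Q=\varepsilon^2/\mathcal E_{\varrho^\circ}(Q,\varepsilon)\ge x_Q(\varepsilon)/C_2.$$
By concavity, the cubes of some color satisfy $\sum\log(1+y_Q)\ge\mathcal I_\rho(\varepsilon)/(C_2\chi)$. We use only these cubes.

Put $\vartheta=1/(4+1/\alpha)$ and $y_0=e^{\ell_0/\vartheta}$. Each cube with $y_Q\ge y_0$ forms a group by itself. Collect the other cubes into groups with totals $\sum y_Q$ in $[y_0,2y_0)$, leaving a remainder with total less than $y_0$. Let $y_a$ be the total of group $a$, and put $\ell_a=\vartheta\log y_a\ge\ell_0$. Then
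$$\sum\log(1+y_Q)\le y_0+2y_0\ell/\vartheta,$$
so $\ell\ge A\Lambda$ if the constant in the hypothesis is large enough.

Let $b^a$ be the mixture of the optimal weight vectors of the cubes in group $a$, in proportions $y_Q/y_a$. Since $\varrho^\circ$ vanishes between these cubes, $\mathcal E_{\varrho^\circ}(b^a,\varepsilon)=\varepsilon^2/y_a$. Therefore
$$\mathcal E_{\varrho^\circ}(b^a,\tau_a)\le e^{\ell_a/\alpha}\varepsilon^2/y_a=\tau_a^2e^{-2\ell_a}.$$
Thus a scored system for $(\varrho,\varepsilon)$ exists. Consider the one fixed in Section 2.3.

By (2.5), $\tau_a\ge1/n$. Let $z$ be a grid point nearest to $\mu(t)$. Then $\hat\theta_a$ is defined and within $C_3\tau_a$ of $z$, unless $\Omega(b^a)$ fails or $|G_a|>\tau_a$. By Lemma S.2, Chebyshev's inequality and (2.5), this exception has probability at most $Ce^{-2\ell_a}$. The constant does not depend on $\ell_0$, and we choose $\ell_0$ so that the bound is at most $e^{-\ell_a}$. By (S.3), with probability at least $1-1/n$ a point is accepted at every $t\in\mathcal T$. The width is then at most $8C_3\varepsilon$.

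*Part (ii).* We use the testing approach of Low (1997), with an alternative that changes the covariance as well as the mean. Under $P_0$ let $\mu=0$, and place independent fields from Lemma S.6 in the cubes, with $W=Q$ and $g_i=1$ on $Q$. This model lies in $\mathcal G(\rho)$. Under $P_1$ let $\mu=c_0\varepsilon\psi_1$, and add $c_0\varepsilon\zeta_Q\psi_1$ to the field in $Q$, with independent standard normal $\zeta_Q$. For small $c_0$ this model lies in $\mathcal G(\mathbf 1_{[0,r_0)})$.

Fix $Q$, write $x=x_Q(\varepsilon)$, and let $\nu_x=N(-x/(1+x),\,1/(1+x))$. Under $P_0$, adjoin an independent variable $\zeta_Q$ with law $\nu_x$. The chain rule, data processing and Lemma S.6 bound the divergence of $P_0$ from $P_1$ for the data in $Q$ by
$$\mathrm{KL}\{\nu_x,N(0,1)\}+C_2x\int(1+\zeta)^2\,d\nu_x(\zeta)\le\frac12\log(1+x)+\frac{2C_2x}{1+x}\le C\log(1+x).$$
Summing over the cubes gives $\mathrm{KL}(P_0,P_1)\le C\mathcal I_\rho(\varepsilon)$.

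Let $F$ be the event that a given honest band fails to cover $c_0\varepsilon\psi_1$. Then $P_1(F)\le1/n$, and data processing gives
$$P_0(F)\le\{\mathrm{KL}(P_0,P_1)+\log2\}/\Lambda\le1/4$$
if the constant in the hypothesis is small and $n$ is large. Under $P_0$ the band therefore covers both $0$ and $c_0\varepsilon\psi_1$ with probability at least $3/4-1/n\ge1/2$. On that event its width is at least $c_0\varepsilon$. ∎
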